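\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathcal{P}}
\def\norm#1{\|#1\|}

\begin{document}
\title{Polynomial Values in Generalized Arithmetic Progressions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30}

\begin{abstract}
Croot, Lyall, and Rice bounded the size of a symmetric generalized arithmetic progression that avoids the nonzero values of a polynomial, either at the integers or at the primes. We give one short proof of both theorems, with better exponents. A single use of Parseval's identity produces a character of large order at which the Weyl sum is large, so no splitting of the frequencies, counting of representations, or moment estimate is needed.
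\end{abstract}
\maketitle

\setlength{\parskip}{6pt}

\section{Introduction}

If $h\in\Z[x]$ has degree $\ell\geq 1$ and a root modulo $d$, then $h$ takes a nonzero value of size $O_h(d^{\ell})$ that is divisible by $d$. A progression $\{xd:|x|\leq L\}\subseteq[-N,N]$ with no nonzero value of $h$ therefore has $O_h(N^{1-1/\ell})$ elements. Croot, Lyall, and Rice \cite{CLR} showed that a power saving persists when several steps are allowed.

\begin{definition}
Given steps $d_1,\dots,d_k\in\N$ and lengths $L_1\leq\cdots\leq L_k$ in $\N$, the set
\begin{equation}\label{gap}
A=\{x_1d_1+\cdots+x_kd_k \ : \ x_i\in\Z,\ |x_i|\leq L_i\}
\end{equation}
is a \textit{symmetric generalized arithmetic progression (GAP)} of dimension $k$. The sums need not be distinct.
\end{definition}

\noindent\textit{Notational Remark.} Throughout, $N\geq2$, $\P$ is the set of primes, $e(\theta)=e^{2\pi i\theta}$, and $\norm{\theta}$ is the distance from $\theta$ to $\Z$. Constants implied by $\ll$ may depend on $h$, but never on $k$.

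\subsection{Main Results}

\subsubsection{Intersective polynomials}
Call $h$ \textit{intersective} if it has a root modulo every natural number.

\begin{thmA}[Theorem 2 in \cite{CLR}]
Let $h$ be intersective of degree $\ell$. Every symmetric GAP $A\subseteq[-N,N]$ of dimension $k$ with $A\cap h(\Z)\subseteq\{0\}$ satisfies
$$|A|\ll_h N^{1-(\ell(2^{\ell+2}+1)^{k-1})^{-1}}(6k)^{2k}\log N.$$
\end{thmA}

\noindent We prove the following sharper form.

\begin{theorem}\label{int}
Let $A\subseteq[-N,N]$ be as in (\ref{gap}), and let $h\in\Z[x]$ have degree $\ell\geq1$ and a root modulo $d_k$. If $A\cap h(\N)\subseteq\{0\}$, then
$$|A|\ll_h N^{1-(\ell(2^{\ell}+2)^{k-1})^{-1}}(8k)^{k}\log N.$$
\end{theorem}

\subsubsection{$\P$-intersective polynomials}
Call $h$ \textit{$\P$-intersective} if, modulo every $q\in\N$, it has a root coprime to $q$.

\begin{thmB}[Theorem 3 in \cite{CLR}]
There is an absolute constant $c>0$ with the following property. Let $h$ be $\P$-intersective of degree $\ell$. Every symmetric GAP $A\subseteq[-N,N]$ of dimension $k\leq c(\log\log N)/\ell$ with $A\cap h(\P)\subseteq\{0\}$ satisfies $|A|\ll_h N^{1-c^k5^{-\ell k}}$.
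\end{thmB}

\noindent Again we prove a little more. Here $\gamma_0>0$ is the absolute constant from Linnik's theorem (Lemma \ref{linnik}).

\begin{theorem}\label{prime}
Let $A\subseteq[-N,N]$ be as in (\ref{gap}), and let $h\in\Z[x]$ have degree $\ell\geq1$ and a root modulo $d_k$ that is coprime to $d_k$. If $A\cap h(\P)\subseteq\{0\}$, then
$$|A|\ll_h N^{1-\gamma_0(\ell(12\ell4^{\ell}+2)^{k-1})^{-1}}(8k)^{k}\log N.$$
\end{theorem}

\subsection{Comparison with the Original Proof}
We keep three ideas from \cite{CLR}: reducing modulo one of the steps, controlling small denominators by a geometric series, and deleting the shortest side of the GAP. What we replace is the core of that paper, Lemmas 7 and 8, which count the values of $h$ in $A$ by splitting a sum over frequencies and estimating each part.

Instead we take a small box $B$ inside the reduced GAP and consider $B-B+B$. Two copies of $B$ are treated only as a dense set and are spent on Parseval's identity. This gives one character at which the third copy and the Weyl sum are both large. The third copy forces the character to have large order, and Weyl's inequality forbids that. Several parts of the original proof then disappear.
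\begin{itemize}
\item Only the size of $B$ matters, so we need neither the notion of $M$-properness nor the argument that removes it.
\item We never sum over small denominators. For primes, that sum is handled in \cite{CLR} by a high-moment estimate from the Waring--Goldbach problem. We do not use this estimate, and one argument proves both theorems.
\item We need no auxiliary polynomials, and no exponential sum bounds over residue classes.
\end{itemize}

The remaining inputs, all also used in \cite{CLR}, are Weyl's inequality and, for Theorem \ref{prime} only, its analog over the primes and Linnik's theorem. None of them concerns GAPs.

\subsection{Later Work and Difference Sets}
For squares and proper GAPs of dimension two, Dietmann and Elsholtz \cite{DE} obtained $|A|\ll_\epsilon N^{20/27+\epsilon}$ by a method special to that case. This supersedes the model result in Theorem 1 of \cite{CLR}, which we do not revisit.

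Two recent preprints \cite{OA1,OA2} announce power savings for arbitrary sets whose differences avoid the nonzero elements of $h(\N)$ or $h(\P)$, when $\ell\geq2$. Since $A$ is the difference set of a subset of $[0,N]$ of size at least $2^{-k}|A|$, these would give $|A|\ll_h2^kN^{-c(h)+1}$ for some $c(h)>0$. That is stronger than our bounds for large $k$, but it passes through a much harder problem and does not supply the exponents above for small $k$. We make no use of these results.

\section{Preliminaries}

\subsection{Fourier Analysis on Finite Abelian Groups}
For a function $F$ on a finite abelian group $G$ and a character $\chi$ of $G$, put $\widehat F(\chi)=\sum_{y\in G}F(y)\chi(y)$. The following lemma is the heart of the proof. Its first step is the familiar use of Parseval's identity for threefold sums, as in Roth's theorem \cite{Roth}.

\begin{lemma}\label{key}
Suppose $g_1,\dots,g_k$ generate $G$, let $Y_1,\dots,Y_k>0$, and suppose that
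$$B=\{y_1g_1+\cdots+y_kg_k \ : \ y_i\in\Z,\ 0\leq y_i\leq Y_i\}$$
has $\sigma|G|$ elements. If a probability measure $\nu$ on $G$ vanishes on $B-B+B$, then $|\widehat\nu(\chi)|\geq\sigma$ for some character $\chi$ of order at least $2\sigma\min_iY_i$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the distribution of $y_1g_1+\cdots+y_kg_k$ when the integers $y_i\in[0,Y_i]$ are independent and uniform. By orthogonality,
$$\sum_\chi|\widehat{1_B}(\chi)|^2\,\widehat\lambda(\chi)\,\overline{\widehat\nu(\chi)}=|G|\sum_{b,b',y\in B}\lambda(y)\,\nu(b-b'+y)=0.$$
The trivial character contributes $|B|^2$, while $\sum_\chi|\widehat{1_B}(\chi)|^2=|G||B|$. Hence some $\chi\neq1$ has $|\widehat\lambda(\chi)||\widehat\nu(\chi)|\geq\sigma$. Neither factor exceeds $1$, so each is at least $\sigma$.

Let $\rho$ be the order of $\chi$. Some $\chi(g_i)$ is a $\rho$-th root of unity other than $1$, so $|1-\chi(g_i)|\geq4/\rho$. Now $\widehat\lambda(\chi)$ is a product of $k$ averages, and summing the geometric series in the $i$-th gives
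\[\sigma\leq|\widehat\lambda(\chi)|\leq\frac{2}{Y_i|1-\chi(g_i)|}\leq\frac{\rho}{2Y_i}.\qedhere\]
\end{proof}

\subsection{Exponential Sum Estimates}
We use the inequalities of Weyl and Vinogradov in the following form.

\begin{lemma}\label{weyl}
Let $f$ be a real polynomial of degree at most $\ell$ whose coefficient of degree $\ell$ is a rational number $\alpha$ with reduced denominator $r$. Let $X\geq1$ and $\Delta=1/r+1/X+r/X^{\ell}$. Then
\begin{align}
\Big|\sum_{n\in I}e(f(n))\Big|&\ll_\ell X\Delta^{2^{-\ell}}\log2X\quad\text{for every interval }I\subseteq[1,X],\label{wi}\\
\Big|\sum_{p\in\P,\ p\leq X}e(f(p))\log p\Big|&\ll_\ell X\Delta^{1/(\ell4^{\ell+1})}\log^32X.\label{wp}
\end{align}
\end{lemma}

\noindent The usual statements (Lemma 2.4 in \cite{Vaughan}, Theorem 1 in \cite{Harman}) lose a factor $X^\epsilon$, which would spoil the uniformity in $k$. In \cite{CLR}, a version of (\ref{wi}) is proved and a version of (\ref{wp}) is adapted without proof from Li and Pan \cite{LP}. For completeness, we give the classical arguments for both in the appendix.

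\subsection{Primes in Arithmetic Progressions}

\begin{lemma}[Linnik's theorem, see Corollary 18.8 in \cite{IK}]\label{linnik}
There are absolute constants $C_0$ and $0<\gamma_0\leq1/3$ such that, whenever $(n_0,q)=1$ and $X\geq C_0q^{1/\gamma_0}$,
$$\sum_{\substack{p\in\P,\ p\leq X\\p\equiv n_0\bmod q}}\log p\gg\frac{X}{q^{3/2}}.$$
\end{lemma}

\section{Intersective and $\P$-intersective Polynomials}

\begin{proof}[Proof that Theorems \ref{int} and \ref{prime} imply Theorems A and B]
Theorem A is immediate. For Theorem B, take $c=\gamma_0/44$ and put $K=12\ell4^\ell+2$, so that $\ell\leq K\leq22\cdot5^\ell$. The exponent saved in Theorem \ref{prime} is at least $\theta=\gamma_0K^{-k}$, and $\theta/2\geq c^k5^{-\ell k}$. The restriction on $k$ gives $K^k\leq110^{\ell k}\leq\sqrt{\log N}$. Hence $N^{\theta/2}\geq\exp(\gamma_0\sqrt{\log N}/2)$, which absorbs the factor $(8k)^k\log N$.
\end{proof}

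\subsection{A Common Setting}
We treat Theorems \ref{int} and \ref{prime} together, using the following weights and parameters.
$$\begin{array}{l|cccc}
 & w(n) & a & \gamma & K\\ \hline
\text{Theorem \ref{int}} & 1 & 1 & 1 & 2^\ell+2\\
\text{Theorem \ref{prime}} & 1_\P(n)\log n & 3 & \gamma_0 & 12\ell4^\ell+2
\end{array}$$
Reset $w(n)$ to $0$ at the zeros of $h$, so that $h(n)\notin A$ whenever $n\in\N$ and $w(n)>0$. Let $n_0$ be the given root of $h$ modulo $d_k$. By Lemma \ref{weyl}, and by Lemma \ref{linnik} or trivial counting, we have
\begin{align}
\Big|\sum_{n\leq X}w(n)e(f(n))\Big|&\ll X\big(\Delta^{1/(K-2)}\log2X\big)^a,\label{upper}\\
\sum_{\substack{n\leq X\\n\equiv n_0\bmod q}}w(n)&\gg X/q^a\qquad\text{if } q\mid d_k\text{ and }X\geq C_0q^{1/\gamma}.\label{lower}
\end{align}
The zeros of $h$ alter these sums by $O_h(1)$. This is harmless once $C_0$ is enlarged in terms of $h$, since the right-hand sides are $\gg1$ and $\geq C_0$, respectively.

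Let $C$ be sufficiently large in terms of $h$. No implied constant below depends on $C$. Define
$$\beta=\frac{|A|}{(8k)^kN}\qquad\text{and}\qquad Z=Z(A)=\frac{C\log N}{\beta}.$$
Then $\beta\leq3/8$ and $Z\geq\max\{C,1/\beta\}$. Both theorems follow from the inequality
\begin{equation}\label{goal}
Z^{K^{k-1}}\geq N^{\gamma/\ell},
\end{equation}
which we deduce from the fact that $A$ has a short side.

\begin{lemma}\label{short}
If $k\geq2$ and $Z^K<N^{\gamma/\ell}$, then $3L_1\leq Z^{K-1}$.
\end{lemma}

\subsection{Proof of Theorems \ref{int} and \ref{prime}}
We prove (\ref{goal}) by induction on $k$. If $k=1$, then (\ref{lower}) supplies $n\leq C_0d_1^{1/\gamma}$ with $w(n)>0$ and $d_1\mid h(n)$. As $h(n)\notin A$, we have $L_1d_1<|h(n)|\ll d_1^{\ell/\gamma}$. Therefore
$$|A|\leq3L_1\ll(L_1d_1)^{1-\gamma/\ell}\leq N^{1-\gamma/\ell},$$
which gives (\ref{goal}) because $C$ is large.

Suppose $k\geq2$ and (\ref{goal}) fails. Deleting the first side of $A$ leaves a GAP $A'$ of dimension $k-1$ that satisfies the same hypotheses, with $|A|\leq3L_1|A'|$. By Lemma \ref{short}, $Z(A')\leq3L_1Z\leq Z^K$. So (\ref{goal}) also fails for $A'$, contrary to the inductive hypothesis.\qed

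\subsection{Proof of Lemma \ref{short}}
Choose $j$ to maximize $H=L_jd_j$, and let $D=d_j$ and $q=\gcd(d_1,\dots,d_k)$. The steps $d_i$ generate $G=q\Z/D\Z$. Let $B\subseteq G$ be the box of Lemma \ref{key} with $g_i=d_i$ and $Y_i=L_i/4k$.

\noindent\textit{The box is dense.} A residue class modulo $D$ has at most $3N/D$ elements in $[-N,N]$, so the image of $A$ in $G$ has density at least $q|A|/3N$. The integers in $[-L_i,L_i]$ are covered by $8k$ translates of those in $[0,Y_i]$, and the $j$-th step is zero in $G$. Hence $(8k)^{k-1}$ translates of $B$ cover the image of $A$, and $B$ has density
$$\sigma\geq2kq\beta.$$
In particular, $q\leq1/\beta\leq Z$.

\noindent\textit{Small values of $h$ avoid $B-B+B$.} Suppose $|s|\leq H/4$ and $s$ reduces to an element of $B-B+B$. Then $s=\sum x_id_i+mD$ with $|x_i|\leq L_i/2k$. It follows that $|m|D\leq H/4+H/2$, so $|x_j+m|\leq L_j$ and $s\in A$.

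Choose $X$ with $H^{1/\ell}\ll X\leq H^{1/\ell}$ so that $|h(n)|\leq H/4$ for $1\leq n\leq X$. Since $|A|\leq3kH$, we have $H\geq\beta N\geq N/Z$, and the hypothesis of the lemma gives
\begin{equation}\label{Xbig}
X\gg Z^{K/\gamma-1}\geq Z^{(K-1)/\gamma}.
\end{equation}
As $Z\geq\max\{C,q\}$ and $K\geq4$, the bound (\ref{lower}) applies. Pick $n\leq X$ with $n\equiv n_0\bmod q$ at random, with probability proportional to $w(n)$, and let $\nu$ be the distribution of $h(n)$ modulo $D$. Then $\nu$ is a probability measure on $G$ because $q\mid h(n)$, and it vanishes on $B-B+B$ because $h(n)\notin A$.

\noindent\textit{One large exponential sum.} By Lemma \ref{key} and (\ref{lower}), some character $y\mapsto e(ty/D)$ of $G$, with $t\in\Z$, has order $\rho\geq\beta L_1$ and satisfies
$$\Big|\sum_{\substack{n\leq X\\n\equiv n_0\bmod q}}w(n)e(th(n)/D)\Big|\gg q\beta\cdot\frac{X}{q^a}\geq\beta^aX.$$
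The indicator of the congruence is the average of $e(u(n-n_0)/q)$ over $u$ modulo $q$. So for some integer $u$, the polynomial $f(n)=th(n)/D+un/q$ has $|\sum_{n\leq X}w(n)e(f(n))|\gg\beta^aX$. Comparing this with (\ref{upper}), we obtain
\begin{equation}\label{Dbig}
\frac1r+\frac1X+\frac{r}{X^\ell}\gg\Big(\frac{\beta}{\log N}\Big)^{K-2}=\Big(\frac CZ\Big)^{K-2},
\end{equation}
where $r$ is the denominator of the coefficient $\alpha$ of $n^\ell$ in $f$.

Since $D\alpha\in\Z$, we have $r/X^\ell\ll D/H\leq1/L_1$. Also $q\alpha\equiv b\,tq/D \pmod 1$, where $b$ is the leading coefficient of $h$, and $tq/D$ has denominator $\rho$. Thus $r\geq\rho/|b|\gg L_1/Z$. With (\ref{Xbig}), this shows that the left side of (\ref{Dbig}) is $\ll Z/L_1+Z^{1-K}$. Therefore
$$C^{K-2}\ll Z^{K-1}/L_1+1,$$
and for $C$ large this forces $Z^{K-1}/L_1\geq3$.\qed

\section{Some Remarks on Special Cases}

The refined Theorems 4 and 5 of \cite{CLR} bound $L_1\cdots L_k$ when no integer has more than $M$ representations in (\ref{gap}). In that situation $2^kL_1\cdots L_k\leq M|A|$, so both follow from Theorems \ref{int} and \ref{prime}, including their factor $(4k)^kM\log N$.

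If $k\geq2$ and all the lengths are equal, no induction is needed. By Lemma \ref{short}, either $Z^K\geq N^{\gamma/\ell}$ or $N/Z\leq|A|\leq(3L_1)^k\leq Z^{(K-1)k}$. In both cases
$$|A|\ll_hN^{1-\gamma/(\ell Kk)}(8k)^k\log N,$$
which is the better dependence on $k$ observed for such GAPs in Section 5 of \cite{CLR}.

\appendix
\section{Proof of Lemma \ref{weyl}}

Nothing in this appendix is new. We use the mean square of the divisor function in place of its maximum, as in \cite{CLR}, and we treat the primes by bilinear sums, as in \cite{Harman,LP}.

\subsection{Two Standard Inequalities}
Let $M\geq1$, let $F:\Z\to\C$ be supported on $[1,M]$, and write $\partial_uF(n)=F(n+u)\overline{F(n)}$. Expanding a square and applying Cauchy--Schwarz repeatedly gives, for $j\geq1$,
\begin{equation}\label{diff}
\Big|\frac1M\sum_nF(n)\Big|^{2^j}\ll_j\frac1{M^{j+1}}\sum_{|u_1|,\dots,|u_j|\leq M}\ \sum_n\partial_{u_1}\cdots\partial_{u_j}F(n).
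\end{equation}
Put $\phi(\theta)=\min\{1,(M\norm\theta)^{-1}\}$. If $g(n)=\theta n^\ell+\cdots$ and $I\subseteq[1,M]$ is an interval, then differencing $\ell-1$ times and summing a geometric series yields
\begin{equation}\label{lin}
\Big|\frac1M\sum_{n\in I}e(g(n))\Big|^{2^{\ell-1}}\ll\frac1{M^{\ell-1}}\sum_{|u_i|\leq M}\phi(\ell!\,\theta u_1\cdots u_{\ell-1}).
\end{equation}

Next, if $\alpha$ has denominator $r$, $U_1,\dots,U_s\geq1$, and $U=U_1\cdots U_s$, then
\begin{equation}\label{multi}
\Big(\frac1U\sum_{|u_i|\leq U_i}\phi(\alpha u_1\cdots u_s)\Big)^2\ll_s\Big(\frac1r+\frac1M+\sum_i\frac1{U_i}+\frac r{MU}\Big)\log^{s^2}2U.
\end{equation}
For $s=0$ this follows from $\phi(\alpha)\leq1/r+r/M$. For $s\geq1$, the terms with some $u_i=0$ contribute $O(\sum1/U_i)$. We group the other terms by $n=|u_1\cdots u_s|$ and apply Cauchy--Schwarz. It then suffices to use the standard bound $\sum_{n\leq U}\tau_s(n)^2\ll_sU\log^{s^2-1}2U$ for the $s$-fold divisor function, together with
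$$\sum_{n\leq U}\phi(\alpha n)^2\leq\Big(\frac Ur+1\Big)\sum_{m\bmod r}\phi(m/r)^2\ll\Big(\frac Ur+1\Big)\Big(1+\frac rM\Big).$$
We apply (\ref{multi}) to $\ell!\alpha$ and $\ell!^2\alpha$, whose denominators are within a bounded factor of $r$.

\subsection{Proof of (\ref{wi})}
Square (\ref{lin}), apply (\ref{multi}) with $s=\ell-1$ and $M=U_i=X$, and take $2^\ell$-th roots, using $(\ell-1)^2\leq2^\ell$.\qed

\subsection{Proof of (\ref{wp})}
We may assume $\Delta\leq1$. Let $W=\Delta^{-1/4\ell}$, so that $1\leq W\leq X^{1/4}$. Vaughan's identity (see Chapter 13 of \cite{IK}) states that
$$\Lambda=\Lambda_{\leq W}+\mu_{\leq W}*\log{}-(\mu_{\leq W}*\Lambda_{\leq W})*1+\mu_{>W}*(\Lambda_{>W}*1).$$
Here $\Lambda$ and $\mu$ are the von Mangoldt and M\"obius functions, $*$ is Dirichlet convolution, and subscripts restrict the support. Both functions in parentheses are bounded in absolute value by $\log$. Insert the identity into $\sum_{n\leq X}\Lambda(n)e(f(n))$. The first term and the proper prime powers contribute $O(X^{1/2}\log2X)$, which is acceptable since $\Delta\geq1/X$.

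For $m\leq W^2$, replacing $f(n)$ by $f(mn)$ and $X$ by $X/m$ replaces $\Delta$ by at most $m^\ell\Delta\leq\Delta^{1/2}$. By partial summation and (\ref{wi}), the second and third terms therefore contribute
$$\ll\log2X\sum_{m\leq W^2}\ \max_{I\subseteq[1,X/m]}\Big|\sum_{n\in I}e(f(mn))\Big|\ll X\Delta^{2^{-\ell-1}}\log^32X,$$
where $I$ ranges over intervals.

After a dyadic decomposition, the last term contributes $O(\log2X)$ sums of the form $T\log2X$, where
$$T=\sum_{\substack{m\leq M,\ n\leq V\\mn\leq X}}\xi_m\eta_ne(f(mn)),\qquad|\xi_m|,|\eta_n|\leq1,\qquad MV=2X,\qquad M,V\geq W.$$
Apply H\"older's inequality in $m$, then (\ref{diff}) in $n$ with $j=\ell$, and move the sum over $m$ inside. The differenced phase is $\ell!\alpha v_1\cdots v_\ell m^\ell$, and the conditions coming from $mn\leq X$ confine $m$ to an interval. Hence
$$|T/X|^{2^\ell}\ll\frac1{V^\ell}\sum_{|v_i|\leq V}\ \max_{I\subseteq[1,M]}\Big|\frac1M\sum_{m\in I}e(\ell!\,\alpha v_1\cdots v_\ell m^\ell)\Big|.$$
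By H\"older's inequality, (\ref{lin}), and (\ref{multi}) with $s=2\ell-1$,
$$|T/X|^{4^\ell}\ll\Big(\frac1{V^\ell M^{\ell-1}}\sum_{|v_i|\leq V}\sum_{|u_i|\leq M}\phi(\ell!^2\alpha v_1\cdots v_\ell u_1\cdots u_{\ell-1})\Big)^2\ll\Big(\Delta+\frac1W\Big)\log^{(2\ell-1)^2}2X.$$
Since $\Delta\leq1/W$ and $(2\ell-1)^2\leq4^\ell$, we obtain $|T|\ll X\Delta^{1/(\ell4^{\ell+1})}\log2X$, and (\ref{wp}) follows.\qed

\end{document}
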